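\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}

\begin{document}

\title[Sharp pattern bounds for Stanley symmetric functions]{Sharp pattern bounds and bounded multiplicities for Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Pawlowski showed that the permutations whose Stanley symmetric function has at most $k$ Schur terms are characterized by avoiding patterns of size at most $4k$. We show that the optimal bound is $2k+2$, except for $k=2,4$, where it is $2k+4$. We also prove their conjecture that, for every $k$, the permutations whose Schur coefficients are all at most $k$ are characterized by finitely many patterns. In the multiplicity-free case the optimal size is $14$, rather than the conjectured $11$. These results are deduced from theorems about the Specht modules of arbitrary diagrams.
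\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{stanley} attached a symmetric function $F_w$ to each permutation $w$ in order to count its reduced words. By the work of Edelman and Greene \cite{EG}, the coefficients in the Schur expansion $F_w=\sum_\lambda a_{w\lambda}s_\lambda$ are nonnegative integers. We study the two statistics
\[
EG(w)=\sum_\lambda a_{w\lambda},\qquad \mu(w)=\max_\lambda a_{w\lambda}.
\]
Following Billey and Pawlowski \cite{BP}, call $w$ \emph{$k$-vexillary} if $EG(w)\le k$, \emph{$k$-multiplicity bounded} if $\mu(w)\le k$, and \emph{multiplicity-free} if $\mu(w)=1$. They proved that neither statistic increases on passing to a pattern. Each of these classes is therefore characterized by its \emph{minimal forbidden patterns}: the permutations outside the class whose proper patterns all lie in it.

The main theorem of \cite{BP} is that the $k$-vexillary permutations have finitely many minimal forbidden patterns, all of size at most $4k$. It is also shown there that $w$ has a pattern of size at most $4EG(w)-4$ with the same value of $EG$. Our first theorem gives the optimal form of both bounds.

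\begin{thm}\label{thm:A}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item The largest size of a minimal forbidden pattern for the $k$-vexillary permutations is $2k+2$ if $k\ne2,4$, and is $2k+4$ if $k=2$ or $4$.
\item Every permutation $w$ has a pattern $v$ of size at most $2EG(w)$ with $EG(v)=EG(w)$. This bound is attained for every value $EG(w)\ge2$.
\end{enumerate}
\end{thm}

For $k=4$ the bound is $12$. So the list of $2346$ patterns computed in \cite[\S5]{BP} is complete, as conjectured there.

Billey and Pawlowski also conjectured that the multiplicity-free permutations are characterized by patterns of size at most $11$, and that the $k$-multiplicity bounded permutations are characterized by finitely many patterns for every $k$ \cite[\S7]{BP}. The first conjecture is true once the constant is corrected, and the second is true as stated.

\begin{thm}\label{thm:B}
The largest size of a minimal forbidden pattern for the multiplicity-free permutations is $14$.
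\end{thm}

\begin{thm}\label{thm:C}
For every $k\ge1$, the $k$-multiplicity bounded permutations have finitely many minimal forbidden patterns.
\end{thm}

We obtain all three theorems from results on the Specht module of an arbitrary diagram, although no combinatorial rule for decomposing such a module is known. We show that multiplicities grow under inclusion of subdiagrams, which answers a question in \cite[\S8]{BP}. We determine exactly when deleting a row or column changes the number of irreducible summands. We also classify the multiplicity-free diagrams: up to symmetry they are the diagrams avoiding nine explicit subdiagrams. No proof relies on a computer.

Multiplicity-free products of Schur functions were classified by Stembridge \cite{stembridge}, whose theorem we use. Skew shapes were treated by Thomas and Yong \cite{TY} and by Gutschwager \cite{gut}, and deletion of rows and columns is already a tool in \cite{stembridge,TY}. Progress on multiplicity-free Stanley symmetric functions is reported in \cite{colon}. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} used products of minors to compare a Schubert polynomial with those of its patterns, and our proof of Theorem~\ref{thm:mono} is in the same spirit. The different question of when the \emph{monomial} coefficients of the Schur function of a diagram are at most $1$ is answered in \cite{LZZ}.

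Section~\ref{sec:back} collects background. In Section~\ref{sec:hw} we use highest weight vectors to compare a diagram with its subdiagrams. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:kvex}, \ref{sec:free} and \ref{sec:bounded} respectively. Section~\ref{sec:future} lists some remaining questions.

\section{Background}\label{sec:back}

\subsection{Diagrams and patterns}

A \emph{diagram} is a set of cells $D\subseteq R\times K$, where the finite sets $R$ of rows and $K$ of columns are part of the data. We identify diagrams that differ by relabeling rows and columns. A \emph{line} is a row or a column, and $\|D\|=|R|+|K|$ is the number of lines. A \emph{subdiagram} is obtained by deleting lines.

We regard a column as a set of rows and a row as a set of columns. Two rows, or two columns, are \emph{twins} if they are equal as sets. A \emph{class} is a maximal set of mutual twins.

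The diagram of $w\in S_n$ is
\[
D(w)=\{(i,w(j)):i<j,\ w(i)>w(j)\}\subseteq[n]\times[n].
\]
If $v$ is the pattern of $w$ in positions $I$, then $D(v)$ is the subdiagram of $D(w)$ on rows $I$ and columns $w(I)$. Given a subdiagram on rows $I$ and columns $J$, the pattern in positions $I\cup w^{-1}(J)$ proves the following.

\begin{lem}\label{lem:pattern}
If $E$ is a subdiagram of $D(w)$, then $w$ has a pattern $v$ of size at most $\|E\|$ such that $E$ is a subdiagram of $D(v)$.
\end{lem}

\subsection{Specht modules}

Let $s_D=\sum_\lambda a_{D\lambda}s_\lambda$ be the Frobenius characteristic of the complex Specht module of $D$. Put $EG(D)=\sum_\lambda a_{D\lambda}$ and $\mu(D)=\max_\lambda a_{D\lambda}$. We have $F_w=s_{D(w)}$ by \cite{kras,RS}; see \cite[\S2]{BP}.

We use the following standard model \cite[\S1]{magyar}. Let $R=[m]$, and let $X$ be an $m\times m$ matrix of indeterminates with columns $x_1,\dots,x_m$. For $C\subseteq[m]$, let $A_C$ be the span of the minors of $X$ with column set $C$, where $A_\emptyset=\C$. Set
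\[
A_D=\prod_{C\text{ a column of }D}A_C\ \subseteq\ \C[X].
\]
Row operations make $A_D$ a $\GL_m$-module with character $s_D$, and every $\lambda$ occurring in $s_D$ has at most $m$ parts.

Let $H_D\subseteq A_D$ be the space of invariants under left multiplication of $X$ by lower unitriangular matrices. Let $H_D^\lambda$ be its part of degree $\lambda_i$ in the $i$th row of $X$, for all $i$. These are the highest weight vectors, so
\[
\dim H_D^\lambda=a_{D\lambda},\qquad \dim H_D=EG(D).
\]
Let $\Delta_C\in A_C$ be the minor using the top $|C|$ rows. The product of the $\Delta_C$ over the columns of $D$ lies in $H_D$, and its weight is the partition with the same column lengths as $D$.

Transposing $D$ conjugates every partition in $s_D$. Complementing $D$ in $R\times K$ complements every partition in the $|R|\times|K|$ rectangle \cite[\S2.3]{magyar}. Both operations therefore preserve $EG$ and $\mu$. If $D$ is a union of two diagrams with no line in common and no further cells, then $s_D$ is the product of their Schur functions. In particular $F_{u\times v}=F_uF_v$, where $u\times v$ is the direct sum of permutations.

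A \emph{fat hook} is a partition with exactly two part sizes. A \emph{near-rectangle} is a fat hook that becomes a rectangle on deleting one row or column. We need one direction of Stembridge's classification.

\begin{thm}[{\cite[Theorem 3.1]{stembridge}}]\label{thm:stem}
Let $\lambda$ be a rectangle. Then $s_\lambda s_\nu$ is multiplicity-free if $\nu$ is a rectangle or a near-rectangle. It is also multiplicity-free if $\nu$ is a fat hook and $\lambda$ has at most two rows or at most two columns.
\end{thm}

\subsection{Graphs attached to a diagram}

Make the lines of $D$ into a directed graph, with an arc $r\to c$ if $(r,c)\in D$ and an arc $c\to r$ otherwise. Complementation reverses all arcs. Transposing and complementing together preserve the directed graph and exchange rows with columns. This is the symmetry we use when we assume that a given line is a row.

We say $D$ is the \emph{skew sum} of $D_1$ and $D_2$ if their lines partition those of $D$ and all arcs between them go from $D_1$ to $D_2$. Equivalently, the rows of $D_1$ contain every column of $D_2$, and the rows of $D_2$ contain no column of $D_1$. A \emph{block} is a diagram with at least one line that is not a skew sum of proper subdiagrams. Every diagram is an iterated skew sum of blocks. A line $y$ \emph{separates} two lines if $D-y$ is a skew sum in which they lie in different summands.

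Suppose the rows are partitioned into $R^+$ and $R^-$, with every row of $R^+$ containing every row of $R^-$. Then $D$ is a skew sum of diagrams with rows $R^+$ and $R^-$: give the second summand the columns that meet $R^-$.

The \emph{row graph} of $D$ has the classes of rows as vertices, two being adjacent if they are incomparable under inclusion. The \emph{column graph} is defined likewise. Two rows, or two columns, are incomparable exactly when they lie on a common directed $4$-cycle. The next lemma records standard facts about such graphs. It applies equally to the column graph.

\begin{lem}\label{lem:graph}
The row graph has the following properties.
\begin{enumerate}[(a)]
\item A vertex outside a connected subgraph, and adjacent to none of its vertices, contains all of them or is contained in all of them. Hence the components are totally ordered by inclusion, and the row graph of a block is connected.
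\item There is no induced cycle of length at least $5$.
\item An induced path can be numbered $r_1,\dots,r_p$ so that $r_i\supset r_j$ whenever $j\ge i+2$. Restricted to these rows, each column is one of
\[
I_j=\{r_1,\dots,r_j\}\ \ (0\le j\le p),\qquad C_j=\{r_1,\dots,r_{j-2},r_j\}\ \ (2\le j\le p),
\]
and every $C_j$ occurs. The incomparable pairs among these sets are $C_j,C_{j+1}$ and $I_j,C_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
A set cannot lie between two incomparable sets, which gives (a).

For (b), let $c_0,\dots,c_{n-1}$ be such a cycle, with $c_0$ of maximal size. Then $c_0\supset c_3$, so $c_1\not\subset c_3$. Now (a) gives $c_1\supset c_{n-1}$. By symmetry $c_{n-1}\supset c_1$, a contradiction.

For (c), if $p\ge3$ choose the numbering with $r_1\supset r_3$. Apply (a) first to $r_1$ and the path $r_3,\dots,r_p$, and then to $r_j$ and the path $r_1,\dots,r_{j-2}$. This gives the inclusions, so a column whose last element is $r_j$ must be $I_j$ or $C_j$. The column $C_j$ occurs because $r_j\not\subseteq r_{j-1}$. The last assertion is immediate.
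\end{proof}

A directed path $v_0\to\dots\to v_s$ is \emph{taut} if $v_j\to v_i$ whenever $j-i\ge3$ is odd. In (c), the path $r_p,C_p,r_{p-1},\dots,C_2,r_1$ is taut. Every taut path that begins and ends at a row has this form.

\section{Highest weight vectors and subdiagrams}\label{sec:hw}

\begin{lem}\label{lem:product}
Partition the columns of $D$ into two sets, and let $D_1,D_2$ be the resulting subdiagrams, each retaining all rows.
\begin{enumerate}[(a)]
\item $s_{D_1}s_{D_2}-s_D$ is Schur positive.
\item If $a_{D_1\lambda},a_{D_2\nu}>0$, then $a_{D,\lambda+\nu}\ge a_{D_1\lambda}+a_{D_2\nu}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $A_D=A_{D_1}A_{D_2}$ is a quotient of $A_{D_1}\otimes A_{D_2}$, proving (a).

For (b), note that $H_{D_1}^\lambda H_{D_2}^\nu\subseteq H_D^{\lambda+\nu}$. Fix a term order, and let $u_1<\dots<u_p$ and $v_1<\dots<v_q$ be the leading monomials of the two factors. Then $u_1v_1<\dots<u_pv_1<\dots<u_pv_q$ are $p+q-1$ leading monomials of the product.
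\end{proof}

\begin{thm}\label{thm:mono}
Let $D'$ be a subdiagram of any diagram $D$. There is an injective map $\iota$ on partitions with $\lambda\subseteq\iota(\lambda)$ and $a_{D'\lambda}\le a_{D\iota(\lambda)}$. In particular $EG(D')\le EG(D)$ and $\mu(D')\le\mu(D)$.
\end{thm}

\begin{proof}
If $D'$ omits one column, of size $c$, take $\iota(\lambda)=\lambda+(1^c)$ and use Lemma~\ref{lem:product}(b). For a row, transpose. The general case follows by composition.
\end{proof}

A \emph{James--Peel move} replaces two columns, or two rows, by their union and their intersection. The next lemma goes back to \cite{JP}.

\begin{lem}\label{lem:JP}
We have $A_{C\cup C'}A_{C\cap C'}\subseteq A_CA_{C'}$. Hence a James--Peel move increases no coefficient $a_{D\lambda}$.
\end{lem}

\begin{proof}
Choose row sets $I,J$ of $X$ of sizes $|C\cup C'|$ and $|C\cap C'|$. Form the square matrix with a column $(x_r|_I,\,0)$ for each $r\in C$ and a column $(x_r|_I,\,x_r|_J)$ for each $r\in C'$. By Laplace expansion its determinant lies in $A_CA_{C'}$. Subtracting the two columns indexed by each $r\in C\cap C'$ makes the matrix block triangular. So the determinant is, up to sign, the product of the minors of $X$ on $I\times(C\cup C')$ and $J\times(C\cap C')$. Row moves follow by transposition.
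\end{proof}

\begin{lem}\label{lem:skew}
Both $EG$ and $\mu$ are multiplicative on skew sums. In particular, deleting an empty or a full line changes neither.
\end{lem}

\begin{proof}
Let $D$ be the skew sum of $D_1$ and $D_2$, where $D_1$ has rows $[p]$ and $D_2$ has $n$ columns. Write $X$ in blocks $X_{ij}$, with $X_{11}$ of size $p$.

Elements of $A_D$ are unchanged when a multiple of $x_i$ is added to $x_j$ for $i\le p<j$. Also, a lower unitriangular matrix makes a generic matrix upper triangular. So restriction to block diagonal matrices is injective on $H_D$. Its image lies in $\det(X_{11})^nH_{D_1}\otimes H_{D_2}$.

The restriction is onto this space. Indeed, for $F\in H_{D_1}$ and $G\in H_{D_2}$, consider
\[
F(X_{11})\,\det(X_{11})^n\,G(X_{22}-X_{21}X_{11}^{-1}X_{12}).
\]
This function is invariant. It lies in $A_D$, because $\det X_{11}$ times a minor of the Schur complement is a minor of $X$. If $F$ and $G$ have weights $\lambda$ and $\nu$, it has weight $(\lambda_1+n,\dots,\lambda_p+n,\nu_1,\nu_2,\dots)$, which determines $\lambda$ and $\nu$. The lemma follows.
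\end{proof}

An upper bound survives when one extra row is added to a skew sum.

\begin{prop}\label{prop:cut}
Let $r$ be a row of $D$. Suppose the other rows are partitioned into $R^+$ and $R^-$, with every row of $R^+$ containing every row of $R^-$. Let $D^\pm$ be the subdiagram with rows $R^\pm\cup\{r\}$ and all columns. Then
\[
\mu(D)\le\mu(D^+)\,\mu(D^-).
\]
\end{prop}

\begin{proof}
Number the rows so that $R^+=[p]$ and $r=p+1$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\C^m$, and let $F\in H_D^\lambda$.

A column of $D$ that meets $R^-$ contains $R^+$. So $F$ is unchanged by adding multiples of $x_1,\dots,x_p$ to $x_{p+2},\dots,x_m$. It follows that $F$ is determined by its restriction to upper triangular matrices whose entries in $[p]\times[p+2,m]$ vanish. By homogeneity we may also take the entry $(p+1,p+1)$ to be $1$. Such a matrix consists of two independent parts: its submatrix $Y$ on the indices $[p+1]$, and its submatrix $Z$ on the indices $[p+1,m]$.

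First fix $Z$. This fixes $x_{p+2},\dots,x_m\in\langle\epsilon_{p+1},\dots,\epsilon_m\rangle$. Regard $F$ as a function $F'$ of $x_1,\dots,x_{p+1}\in\langle\epsilon_1,\dots,\epsilon_{p+1}\rangle$. By Laplace expansion, $F'\in A_{D^+}$. The lower unitriangular group on the first $p+1$ coordinates fixes $x_{p+2},\dots,x_m$, so $F'\in H_{D^+}$. Moreover $F'$ has degree $\lambda_i$ in coordinate $i$ for $i\le p$, and its total degree is the number of cells of $D^+$. So $F'\in H_{D^+}^\nu$ for a weight $\nu$ depending only on $\lambda$.

Now fix $Y$. This fixes $x_1,\dots,x_p$ in $\langle\epsilon_1,\dots,\epsilon_p\rangle$, as well as the component $y$ of $x_{p+1}$ in that space. Put
\[
F''(z_{p+1},\dots,z_m)=F(x_1,\dots,x_p,\,y+z_{p+1},\,z_{p+2},\dots,z_m)
\]
for $z_j\in\langle\epsilon_{p+1},\dots,\epsilon_m\rangle$. This is invariant under the lower unitriangular group on the last $m-p$ coordinates.

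If $C\supseteq R^+$, an element of $A_C$ specializes to a linear combination of minors of $(z_j)$ with column set $C\setminus R^+$. Any other column $C$ of $D$ lies in $R^+\cup\{r\}$. Its minors specialize to constants if $r\notin C$, and to affine functions of $z_{p+1}$ if $r\in C$.

Let $\zeta$ be the $\epsilon_{p+1}$-coordinate of $z_{p+1}$, which is an invariant. Use $\zeta$ to homogenize $F''$ to degree equal to the number of cells of $D^-$. By the preceding paragraph the result lies in $H_{D^-}$. It agrees with $F''$ when $\zeta=1$, and it has degree $\lambda_i$ in coordinate $i$ for $i\ge p+2$. So its weight again depends only on $\lambda$.

Thus there are spaces $W^\pm$ of dimension at most $\mu(D^\pm)$, depending only on $\lambda$, such that $F(\,\cdot\,,Z)\in W^+$ for all $Z$ and $F(Y,\,\cdot\,)\in W^-$ for all $Y$. Hence $H_D^\lambda$ embeds in $W^+\otimes W^-$.
\end{proof}

\section{$k$-vexillary permutations}\label{sec:kvex}

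Call a line \emph{critical} if deleting it decreases $EG$. Critical lines can be recognized without decomposing the Specht module.

\begin{prop}\label{prop:critical}
Suppose the class of a column $C$ has $\alpha$ members, and exactly $\beta$ columns are incomparable with $C$. Then $C$ is critical if and only if $\alpha\le\beta$. The same holds for rows.
\end{prop}

\begin{proof}
Suppose $\alpha\le\beta$. Pair the $\alpha$ copies of $C$ with distinct columns incomparable with $C$, and apply a James--Peel move to each pair. No resulting column equals $C$. By Lemma~\ref{lem:JP}, the product of the top minors of the resulting columns lies in $H_D$. It is not divisible by the irreducible polynomial $\Delta_C$. So $\Delta_CH_{D-C}\subsetneq H_D$, and $C$ is critical.

For the converse we fix the columns different from $C$, and show that $EG(D)$ is independent of $\alpha$ for $\alpha\ge\beta$. By Lemma~\ref{lem:skew} we may assume $C=[c]$ with $0<c<m$.

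For a column $B$, let $\epsilon_B$ be the wedge product of the $\epsilon_r$ with $r\in B$. Put
\[
v=\bigotimes_{B\ne C}\epsilon_B\ \in\ M=\bigotimes_{B\ne C}{\textstyle\bigwedge^{|B|}}\C^m,\qquad u=\epsilon_C^{\otimes\alpha}.
\]
The vector $u$ generates an irreducible module $V$ of highest weight $(\alpha^c)$. The space $A_D$ consists of the matrix coefficients $X\mapsto\xi(X(v\otimes u))$, so it has the same character as $W=\mathcal U(\mathfrak{gl}_m)(v\otimes u)$.

Let $\e_i,\f_i$ be the Chevalley generators, let $\mathfrak n^-$ be the Lie algebra generated by the $\f_i$, and let $\mathfrak p$ be the stabilizer of $\langle\epsilon_1,\dots,\epsilon_c\rangle$. Put
\[
P=\mathcal U(\mathfrak p)v,\qquad P_0=\{x\in P:\e_ix=0\text{ for }i\ne c\}.
\]
Then $P=P_0\oplus\sum_{i\ne c}\f_iP$. The line $\C u$ is $\mathfrak p$-stable, so $W=\mathcal U(\mathfrak n^-)(P\otimes u)$. By complete reducibility, $EG(D)=\dim W/\mathfrak n^-W$ is the dimension of the image of $P\otimes u$ in $(M\otimes V)/\mathfrak n^-(M\otimes V)$.

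The annihilator of $u$ in $\mathcal U(\mathfrak n^-)$ is the left ideal generated by $\f_c^{\alpha+1}$ and the $\f_i$ with $i\ne c$. So, as in \cite{PRV}, the map $x\mapsto x\otimes u$ identifies the last quotient with $M/M'$, where
\[
M'=\f_c^{\alpha+1}M+\sum_{i\ne c}\f_iM.
\]
Thus $EG(D)$ is the dimension of the image of $P_0$ in $M/M'$.

Now $P\subseteq\bigotimes_B\mathcal U(\mathfrak p)\epsilon_B$. If $B\subseteq C$, the factor $\mathcal U(\mathfrak p)\epsilon_B$ lies in $\bigwedge\langle\epsilon_1,\dots,\epsilon_c\rangle$. If $B\supseteq C$, it consists of multiples of $\epsilon_C$. In both cases $\e_c$ kills it. On each of the other $\beta$ factors $\e_c^2=0$. Hence $\e_c^{\beta+1}P=0$.

For the standard Hermitian form on $M$, the operator $\e_i$ is adjoint to $\f_i$. So $P_0$ is orthogonal to $M'$ when $\alpha\ge\beta$. Then $EG(D)=\dim P_0$, which does not depend on $\alpha$.
\end{proof}

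\begin{lem}\label{lem:block}
Let $D$ be a block all of whose lines are critical, and put $n=\lceil\|D\|/2\rceil$. Then $n\ge2$, $EG(D)\ge n$, and $EG(D-y)\ge n-1$ for some line $y$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:critical}, every line is incomparable with another. So $n\ge2$, and no line is empty or full. It follows that $D$ has exactly two row classes if and only if it has exactly two column classes.

In that case $D$ consists of two rectangles with no common line. Criticality forces them to have the same dimensions $p\times q$, so $n=p+q$. Start from two single cells, where $EG=2$, and build $D$ by repeatedly adding a column to each rectangle or a row to each rectangle. The second line of each pair is critical when it is added. Hence $EG(D)\ge p+q$, and $EG\ge p+q-1$ just before the last line is added.

Otherwise both graphs have at least three vertices. After transposing, assume there are at least $n$ columns. Keeping all rows, we add the columns one at a time so that each one after the first is critical when it is added. This will prove the lemma.

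First add one column from each class, in an order that keeps the column graph connected. At a later stage, let $\alpha'_C,\beta'_C$ be the current values of the numbers $\alpha_C,\beta_C$ of Proposition~\ref{prop:critical}. Call a class \emph{incomplete} if $\alpha'_C<\alpha_C$. We can continue unless every incomplete class has $\alpha'_C\ge\beta'_C$.

Suppose this happens, and let $C$ be incomplete. Then $\beta'_C\le\alpha'_C<\alpha_C\le\beta_C$, so $C$ has an incomplete neighbor $B$. Now
\[
\alpha'_C\ge\beta'_C\ge\alpha'_B\ge\beta'_B\ge\alpha'_C.
\]
Equality holds throughout, so $B$ and $C$ have no other neighbors. This is impossible in a connected graph with at least three vertices.
\end{proof}

\begin{thm}\label{thm:terms}
Let $D$ be any diagram.
\begin{enumerate}[(a)]
\item If $EG(D)>k$ and all proper subdiagrams have $EG\le k$, then $\|D\|\le2k+2$ when $k\ne2,4$, and $\|D\|\le2k+4$ when $k=2,4$.
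\item $D$ has a subdiagram $D'$ with $EG(D')=EG(D)$ and $\|D'\|\le2EG(D)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) every line is critical. In (b) we may assume so, after deleting noncritical lines one at a time. Write $D$ as a skew sum of $p$ blocks. By Lemma~\ref{lem:skew}, each line is critical in its own block.

Let $n_1\ge\dots\ge n_p\ge2$ be the numbers given by Lemma~\ref{lem:block}, so that $\|D\|\le2\sum n_i$. A product of integers greater than $1$ is at least their sum. Hence $EG(D)\ge\prod n_i\ge\sum n_i$, which proves (b).

For (a), delete the line $y$ of Lemma~\ref{lem:block} from the block corresponding to $n_1$. This gives
\[
k\ge(n_1-1)n_2\cdots n_p.
\]
If $p=1$ or $n_1\ge3$, we get $k\ge\sum n_i-1$, as required. Otherwise $p\ge2$, $k\ge2^{p-1}$ and $\|D\|\le4p$. Then $\|D\|\le2k+2$ unless $2^{p-1}\le k\le2p-2$. This happens only for $(p,k)=(2,2)$ and $(3,4)$, where $4p=2k+4$.
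\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bounds follow from Theorem~\ref{thm:terms}, Lemma~\ref{lem:pattern} and Theorem~\ref{thm:mono}.

For sharpness, let $u=(k+1)\,1\,2\cdots k$. Then $u\times u\in S_{2k+2}$, and $F_{u\times u}=s_{(k)}^2$ has $k+1$ terms. Deleting an entry leaves $s_{(k)}s_{(k-1)}$ or $s_{(k)}$, with at most $k$ terms.

For $k=2$ and $k=4$, take
\[
6\,5\,8\,7\,2\,1\,4\,3\qquad\text{and}\qquad 10\;9\;12\;11\;6\;5\;8\;7\;2\;1\;4\;3.
\]
Their diagrams are skew sums of two and three copies of $D(2143)$. By Lemma~\ref{lem:skew} they have $EG=4$ and $EG=8$, and deleting any entry halves this value.
\end{proof}

\section{Multiplicity-free permutations}\label{sec:free}

Define diagrams $B_6,\dots,B_{14}$, with $\|B_n\|=n$, by listing their columns in the table below. For instance, $123$ denotes the column $\{1,2,3\}$.
\[
\begin{array}{c|l|l}
n&\text{columns of }B_n&\text{James--Peel move}\\\hline
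6&1,\ 2,\ 3&\\
7&1,\ 2,\ 13,\ 23&\text{columns }1,\ 2\\
8&1,\ 12,\ 3,\ 34&\text{columns }1,\ 3\\
9&1,\ 12,\ 123,\ 34,\ 34&\text{columns }1,\ 34\\
10&1,\ 12,\ 123,\ 45,\ 45&\text{rows }3,\ 5\\
11&1,\ 45,\ 45,\ 123,\ 123,\ 1245&\text{columns }1,\ 45\\
12&1,\ 23,\ 23,\ 145,\ 145,\ 1236&\text{rows }5,\ 6\\
13&12,\ 345,\ 345,\ 1267,\ 1267,\ 12345&\text{rows }2,\ 5\\
14&12,\ 12,\ 345,\ 345,\ 345,\ 1267,\ 1267&\text{columns }12,\ 345
\end{array}
\]
The Schur functions of $B_8$, $B_{10}$ and $B_{14}$ are $s_{21}^2$, $s_{321}s_{22}$ and $s_{4422}s_{333}$, which are familiar from \cite{stembridge,TY}.

\begin{defn}
An \emph{obstruction} is a diagram obtained from some $B_n$ by transposing, complementing, both, or neither. A diagram is \emph{clean} if no subdiagram is an obstruction.
\end{defn}

\begin{lem}\label{lem:obstruction}
Every obstruction has $\mu\ge2$.
\end{lem}

\begin{proof}
We have $s_{B_6}=s_3+2s_{21}+s_{111}$. For $n\ge7$, the move listed in the table creates an empty or a full line. Deleting that line leaves the complement of $B_{n-1}$ for $n=7,9,11$, the transpose of $B_7$ for $n=8$, and $B_{n-1}$ itself otherwise. Apply Lemmas~\ref{lem:JP} and \ref{lem:skew} inductively.
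\end{proof}

\begin{lem}\label{lem:cycles}
Let $D$ be clean.
\begin{enumerate}[(a)]
\item The row graph and the column graph have no triangles.
\item Suppose four rows represent a $4$-cycle in the row graph. Then there is a column $y$ with the following properties.
\begin{enumerate}[(i)]
\item The other columns are partitioned into sets $S^-$ and $S^+$, with every member of $S^-$ strictly contained in every member of $S^+$. Each of $S^-$ and $S^+$ has a member incomparable with $y$.
\item Each of the four rows lies on a directed $4$-cycle with $y$. The four rows do not form a $4$-cycle in the row graph of any subdiagram omitting $y$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Restrict to three pairwise incomparable rows $1,2,3$. For all $i\ne j$, the column $\{i\}$ or the complement of $\{j\}$ must occur. If all three singletons occur, or all three of their complements, we have $B_6$ or its complement. Otherwise some $\{i\}$ is missing and the complement of some $\{j\}$ is missing. Then $i=j$, say $i=j=3$, and the other four columns all occur. They form $B_7$. The statement for columns follows by transposition.

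(b) By (a), the rows are $a_1\subsetneq a_2$ and $b_1\subsetneq b_2$, with each $a_i$ incomparable with each $b_j$. Say that a column has \emph{type} $(i,j)$ if it lies in $i$ of the $a$'s and $j$ of the $b$'s.

There are columns $x$ of type $(2,0)$ and $y$ of type $(0,2)$. By (a), type $(1,1)$ does not occur. Types $(1,0)$ and $(0,1)$ do not both occur, since with $x$ and $y$ they would form $B_8$. By complementation, types $(1,2)$ and $(2,1)$ do not both occur.

Some column distinguishes $a_1$ from $a_2$, and some column distinguishes $b_1$ from $b_2$. So, after exchanging the $a$'s and $b$'s if necessary, there are a column $z$ of type $(1,0)$ and a column of type $(2,1)$, while types $(0,1)$ and $(1,2)$ are absent. A second column of type $(0,2)$ would give $B_9$. Hence $y$ is the only column in $b_1\setminus a_2$. Together with the directed cycles $a_i\to x\to b_j\to y\to a_i$, this proves (ii).

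Let $S^-$ consist of the columns of types $(0,0)$ and $(1,0)$, and let $S^+$ consist of those of types $(2,0)$, $(2,1)$ and $(2,2)$. The columns $z\in S^-$ and $x\in S^+$ are incomparable with $y$. Take $u\in S^-$ and $u'\in S^+$. The row $a_1$ contains $u'$ but not $u$. It remains to rule out a row $e$ containing $u$ but not $u'$.

Such a row is incomparable with $a_1$, so by (a) it is comparable with $b_2$. Since $u\notin b_2$, we get $e\supsetneq b_2$. Then $y\in e$, so $e$ is also incomparable with $a_2$. Thus $a_1,a_2,b_1,e$ represent another $4$-cycle. Relative to it, $u$ has type $(0,1)$ or $(1,1)$, and $z$ has type $(1,0)$ or $(1,1)$. All these possibilities were excluded above.
\end{proof}

\begin{thm}\label{thm:free}
A diagram $D$ has $\mu(D)=1$ if and only if it is clean.
\end{thm}

\begin{proof}
If $D$ is not clean, use Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:mono}. Conversely, let $D$ be a clean diagram with $\mu(D)>1$ and $\|D\|$ as small as possible.

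By Lemma~\ref{lem:skew}, $D$ is a block. By Proposition~\ref{prop:cut}, no row separates two rows and no column separates two columns. So Lemma~\ref{lem:cycles} and its transpose rule out triangles and $4$-cycles, and by Lemma~\ref{lem:graph} both graphs are trees. Moreover:
\begin{equation}\label{eq:twin}
\text{a class with at least two neighbors has at least two members.}
\end{equation}
Otherwise its only member would separate two of the neighbors, by Lemma~\ref{lem:graph}(a).

\emph{Both trees are paths.} Suppose a row class has three neighbors. These form a chain, and we label representatives $1\supsetneq2\supsetneq3$. Label two members of the class itself $4$ and $5$. Restricted to these five rows, there are columns
\[
x=123,\qquad y=45,\qquad z\in\{12,\ 1245\},\qquad z'\in\{1,\ 145\}.
\]
There are four cases, in which we use \eqref{eq:twin}.
\begin{itemize}
\item If $(z,z')=(12,1)$, then $y$ has a twin and we find $B_{10}$.
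\item If $(z,z')=(1245,145)$, then $x$ has a twin and we find the complement of $B_{10}$.
\item If $(z,z')=(1245,1)$, then both $x$ and $y$ have twins and we find $B_{11}$.
\item If $(z,z')=(12,145)$, then $x,y,z,z'$ form a $4$-cycle in the column graph.
\end{itemize}
Each case is impossible. The same argument applies to columns.

Let the row graph have $p$ vertices and the column graph have $q$. After transposing, assume $p\le q$. Use the notation of Lemma~\ref{lem:graph}(c) for the row classes. Since $D$ is a block, the columns $I_0$ and $I_p$ do not occur.

\emph{The case $p\le3$.} We apply the transpose of Lemma~\ref{lem:product}(a) together with Theorem~\ref{thm:stem}. If $p\le2$, then $s_D$ is bounded by a product of two rectangles, so $\mu(D)=1$. Hence $p=3$. The classes $r_1,r_3$ form a fat hook and the class $r_2$ forms a rectangle. Since $\mu(D)>1$, the classes $r_1,r_2,r_3$ have at least $2,3,2$ members.

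The column graph is a subpath of $I_1,C_2,C_3,I_2$. If $q=4$, then $C_2$ and $C_3$ have twins, and $D$ contains $B_{13}$. If $q=3$, the argument just given shows that the column classes also have at least $2,3,2$ members. Then $D$ contains $B_{14}$ if $I_1$ occurs, and its complement if $I_2$ occurs.

\emph{The case $p\ge4$.} Take the rows $r_1,r_2,r_2,r_3,r_3,r_4$, as \eqref{eq:twin} allows. If $I_1$ occurs, the columns $I_1,C_2,C_2,C_3,C_3,C_4$ give $B_{12}$.

Suppose $I_1$ does not occur. If $p\ge5$, put $C=C_5$. If $p=4$, then $I_2$ does not occur, since $C_3$ would have three neighbors. As $q\ge4$, the column $I_3$ must occur, and we put $C=I_3$. In both cases the columns $C_2,C_3,C_3,C_4,C_4,C$ give the complement of $B_{12}$.

Every case contradicts the assumption that $D$ is clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An obstruction has at most $14$ lines, so Theorem~\ref{thm:free} and Lemma~\ref{lem:pattern} give the upper bound.

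For sharpness, let
\[
w=456123\times34781256\in S_{14}.
\]
Then $F_w=s_{333}s_{4422}=s_{B_{14}}$ is not multiplicity-free. Deleting an entry of the first factor replaces $333$ by $33$ or $222$. Deleting an entry of the second replaces $4422$ by one of the near-rectangles $442$, $422$, $3322$, $3311$. All the resulting products are multiplicity-free by Theorem~\ref{thm:stem}.
\end{proof}

\begin{rem}
The permutation $456123\times563412\in S_{12}$ has the same Stanley symmetric function. Deleting an entry of its second factor gives one of the near-rectangles $422$, $332$, $3311$. So it too is a minimal forbidden pattern, which appears to have escaped the test through $S_{12}$ reported in \cite[\S7]{BP}.
\end{rem}

\section{Multiplicity bounded permutations}\label{sec:bounded}

Fix $k\ge1$. Call $D$ \emph{$k$-minimal} if $\mu(D)>k$ while every proper subdiagram has $\mu\le k$. We will show that $k$-minimal diagrams have no long taut paths, and then that they lie in a well-quasi-ordered family.

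Lemma~\ref{lem:product}(b) and Theorem~\ref{thm:mono} give the following fact.
\begin{itemize}
\item[$(*)$] No proper subdiagram of a $k$-minimal diagram contains $k$ subdiagrams that have $\mu\ge2$ and pairwise disjoint column sets.
\end{itemize}

\begin{lem}\label{lem:shortcut}
There is a number $L$, depending only on $k$, with the following property. If $v_0,\dots,v_s$ is a taut path in a $k$-minimal diagram $D$ and $s\ge L$, then $D$ has no directed walk of length $3$ from $v_0$ to $v_s$.
\end{lem}

\begin{proof}
Put $\ell=4k+6$. Let $Z$ be the diagram formed by a taut path on $\ell$ lines. Form $Z^+$ by adding a new row and a new column whose only cell is their intersection. We first show that $\mu(Z^+)>k$.

Put $q=k+1$. Deleting an end of the path, we may assume that $Z$ has rows $r_1,\dots,r_{2q+1}$ and columns $C_2,\dots,C_{2q+1}$, of lengths $1,\dots,2q$. A James--Peel move on the columns of lengths $j,j+1$ produces lengths $j-1,j+2$. For $0\le i<q$, make these moves for $j=2i+1,2i+3,\dots,2q-1$. The resulting lengths are $1,2,\dots,2q-1,2q+1$, with $2i+1$ lowered to $2i$.

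By Lemma~\ref{lem:JP}, $s_Z$ therefore contains $q$ different partitions, each obtained from the same partition by removing one cell. Since $s_{Z^+}=s_1s_Z$, Pieri's rule gives $\mu(Z^+)\ge q$. So neither a diagram $Z^+$ nor its complement is a proper subdiagram of $D$.

Next we rule out walks $v_0\to u\to v_s$ for $s\ge L_0=k(2\ell+6)+5$. Assume by symmetry that $u$ is a row. By tautness it is not on the path. It contains $v_s$ but not $v_0$, whereas each row among $v_3,\dots,v_{s-3}$ contains $v_0$ but not $v_s$.

Consider $\ell$ consecutive lines among $v_3,\dots,v_{s-3}$. If none of their columns lies in $u$, then with $u$ and $v_s$ they form a diagram $Z^+$. If all of their columns lie in $u$, then with $u$ and $v_0$ they form the complement of one. So these lines include a column in $u$ and a column not in $u$.

Now take $2\ell+6$ consecutive lines among $v_3,\dots,v_{s-3}$. Choose a column $c\notin u$ among the first $\ell$, and a column $c'\in u$ among the last $\ell$. The central four lines form a directed $4$-cycle, so their two rows are incomparable. Both of these rows contain $c$ but not $c'$, so both are incomparable with $u$. By Lemmas~\ref{lem:cycles}(a) and \ref{lem:obstruction}, the $2\ell+6$ lines together with $u$ form a subdiagram with $\mu\ge2$. There is room for $k$ disjoint stretches of this kind, contradicting $(*)$.

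Finally, let $s\ge L=2L_0+\ell$ and suppose $v_0\to u\to u'\to v_s$, where $u$ is a row. Apply the previous step to subpaths. For $L_0\le i\le s-L_0$, it shows that there is no arc $u\to v_i$ and no arc $v_i\to u'$. By tautness, neither $u$ nor $u'$ is among these $v_i$. So $\ell$ consecutive ones, together with $u$ and $u'$, form a proper subdiagram $Z^+$. This is a contradiction.
\end{proof}

A \emph{layering} of $D$ assigns an integer height $h(v)$ to each line so that $h(v)\le h(u)+1$ for every arc $u\to v$. Thus if one of $u,v$ is a row, the other is a column, and $h(u)\ge h(v)+2$, then $u\to v$. Write $D_{\le a}$, $D_{\ge a}$ and $D_{[a,b]}$ for the subdiagrams on the lines with the indicated heights.

\begin{lem}\label{lem:window}
Suppose $D$ has a layering and a directed path $v_{-16},\dots,v_{16}$ with $h(v_i)=i$. If $\mu(D_{[-16,16]})=1$, then
\[
\mu(D)\le\mu(D_{\le16})\,\mu(D_{\ge-16}).
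\]
\end{lem}

\begin{proof}
The path is taut and $W=D_{[-16,16]}$ is clean. A taut path on eight lines, with a twin added to each of the middle four, is $B_{12}$ or its transposed complement. So some $v_i$ with $0\le i\le3$ has no twin in $W$. Assume by symmetry that it is a row.

The rows $v_{i-2}$ and $v_{i+2}$ are neighbors of $v_i$ in the row graph of $W$. They lie in different classes, since the column $v_{i-3}$ distinguishes them. If $v_i$ lies on no cycle of the row graph, it separates $v_{i-2}$ from $v_{i+2}$ in $W$.

Otherwise, a shortest cycle through $v_i$ is induced, so it has length $4$ by Lemmas~\ref{lem:graph}(b) and \ref{lem:cycles}(a). Lemma~\ref{lem:cycles}(b) then gives a column $y$ that separates two columns incomparable with it. Heights on a directed $4$-cycle differ by at most $3$. So in both cases $W$ has a line $y$ separating two lines $x,x'$, and all three have heights in $[-9,9]$.

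Partition the lines of $W-y$ into $P\ni x$ and $Q\ni x'$ with no arc from $P$ to $Q$, exchanging the names of $x$ and $x'$ if necessary. Every line of height $-16$ can be reached from $x$ by one arc, or by two arcs through $v_{-12}$ or $v_{-13}$. So it lies in $P$. Likewise every line of height $16$ lies in $Q$.

Add the lines of $D$ below $W$ to $P$, and those above $W$ to $Q$. There is still no arc from $P$ to $Q$. Assume by symmetry that $y$ is a row. Apply Proposition~\ref{prop:cut}, with $R^-$ the rows in $P$ and $R^+$ the rows in $Q$.

The rows of $D^-$ have height at most $15$, so its columns of height above $16$ are empty. The rows of $D^+$ have height at least $-15$, so its columns of height below $-16$ are full. Lemma~\ref{lem:skew} and Theorem~\ref{thm:mono} finish the proof.
\end{proof}

\begin{prop}\label{prop:taut}
The length of a taut path in a $k$-minimal diagram is bounded in terms of $k$.
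\end{prop}

\begin{proof}
Let $v_0,\dots,v_s$ be a taut path in a $k$-minimal diagram $D$, with $s\ge4$. For any line $u$, let $f(u)$ be the largest $j$ with $u\to v_j$, or $-1$ if there is none.

We claim that $f(u')\le f(u)+L+2$ for every arc $u\to u'$. If not, one of $v_{f(u)+1},v_{f(u)+2}$ has an arc to $u$. Continuing through $u'$ to $v_{f(u')}$ then contradicts Lemma~\ref{lem:shortcut}. Since $f(v_0)=1$ and $f(v_s)=s-3$, the distance $d$ from $v_0$ to $v_s$ in $D$ is at least $(s-4)/(L+2)$. It suffices to show that $d<67k$.

Let $h(u)$ be the distance from $v_0$ to $u$, and give all unreachable lines one common larger height. This is a layering, and a shortest path from $v_0$ to $v_s$ passes through the heights $0,\dots,d$ in order.

Suppose $d\ge67k$. By $(*)$, one of the subdiagrams $D_{[a,a+66]}$ with $a=0,67,\dots,67(k-1)$ has $\mu=1$. Apply Lemma~\ref{lem:window} to $D$, centered at height $a+16$. Then apply it to $D_{\ge a}$, centered at height $a+50$. This gives
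\[
\mu(D)\le\mu(D_{\le a+32})\,\mu(D_{[a,a+66]})\,\mu(D_{\ge a+34})=\mu(D_{\le a+32})\,\mu(D_{\ge a+34}).
\]
Deleting the lines of height $a+33$ leaves the skew sum of $D_{\ge a+34}$ and $D_{\le a+32}$. This is a proper subdiagram, so by Lemma~\ref{lem:skew} the right side is at most $k$. That contradicts $\mu(D)>k$.
\end{proof}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence has a term that is at most some later term. Finite products of well-quasi-orders are well-quasi-orders. By Higman's lemma \cite{higman}, so are the finite words over a well-quasi-order, compared by termwise domination by a subword.

Let $\G_0$ consist of the diagram with no lines. Let $\G_{d+1}$ consist of the iterated skew sums of diagrams each obtained from a member of $\G_d$ by adding a set of mutually twin lines. This set may be empty, so $\G_d\subseteq\G_{d+1}$.

\begin{lem}\label{lem:wqo}
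Each $\G_d$ is well-quasi-ordered by the subdiagram relation.
\end{lem}

\begin{proof}
We prove more by induction on $d$. Label the lines by elements of an arbitrary well-quasi-order $Q$, and require embeddings to weakly increase labels. We claim that the labeled members of $\G_d$ are still well-quasi-ordered.

Consider a diagram obtained from $G\in\G_d$ by adding a set $T$ of twins. Encode it by three pieces of data:
\begin{itemize}
\item whether $T$ consists of rows or of columns;
\item the word of labels on $T$;
\item the diagram $G$ labeled by $Q\times\{0,1\}$, where the extra bit records whether a line shares a cell with the lines of $T$.
\end{itemize}
The first piece and the extra bits are compared by equality. Comparable codes give comparable labeled diagrams. So these diagrams are well-quasi-ordered, by induction and Higman's lemma. Their skew sums are words in them, and Higman's lemma applies again.
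\end{proof}

\begin{lem}\label{lem:structure}
A clean diagram with no taut path on $2p+1$ lines belongs to $\G_{2p+1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:graph}(c), every induced path in the row or column graph of any subdiagram has at most $p$ vertices. It suffices to treat a block $E$ with more than one line.

In the column graph of $E$, take a shortest path from a column of least size to a column of greatest size. Delete one column from each class on this path, leaving $E'$.

Consider any column $y$ supplied by Lemma~\ref{lem:cycles}(b) for $E$. By (i), it has no twin. Also, the path does not start in $S^+$ or end in $S^-$, and no edge joins $S^-$ to $S^+$. So $y$ has been deleted. By (ii), the row graph of $E'$ has no $4$-cycle. Hence the row graph of each block $E''$ of $E'$ with more than one line is a tree.

In this tree, take the path from a row of least size to a row of greatest size. By Lemma~\ref{lem:graph}(a), every class off the path is adjacent to it. Since there are no cycles, the classes off the path are pairwise comparable. So deleting at most $p$ row classes from $E''$ leaves a diagram whose rows form a chain. Such a diagram is a skew sum of single lines and lies in $\G_1$.

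Therefore $E''\in\G_{p+1}$, so $E'\in\G_{p+1}$. Restoring at most $p$ columns gives $E\in\G_{2p+1}$.
\end{proof}

\begin{thm}\label{thm:bounded}
For each $k$ there are finitely many $k$-minimal diagrams.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:taut}, there is a $p$ such that no $k$-minimal diagram has a taut path on $2p+1$ lines. Let $D$ be $k$-minimal, and choose a maximal family of obstructions in $D$ with pairwise disjoint column sets. By $(*)$ it has at most $k$ members.

Deleting their columns, at most $7k$ in all, leaves a clean diagram. By Lemma~\ref{lem:structure}, $D\in\G_{2p+1+7k}$. The $k$-minimal diagrams thus form an antichain in $\G_{2p+1+7k}$, which is finite by Lemma~\ref{lem:wqo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\mu(w)>k$, then $D(w)$ contains a $k$-minimal diagram $E$. By Lemma~\ref{lem:pattern} and Theorem~\ref{thm:mono}, $w$ has a pattern $v$ of size at most $\|E\|$ with $\mu(v)>k$. By Theorem~\ref{thm:bounded}, this size is bounded in terms of $k$.
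\end{proof}

\section{Future work}\label{sec:future}

The bounds in Theorems~\ref{thm:A} and \ref{thm:B} are optimal. For $k\ge2$, however, our proof of Theorem~\ref{thm:C} gives no explicit bound on the size of the patterns, because it ends with Higman's lemma. Is there a bound linear in $k$? An analogue of Proposition~\ref{prop:critical} for a single coefficient $a_{D\lambda}$ would be a natural first step.

Theorem~\ref{thm:B} reduces the determination of the minimal patterns for multiplicity-freeness to a finite computation, which we have not carried out. We also have not addressed the questions about types $B$, $C$ and $D$ raised in \cite[\S8]{BP}, since our arguments depend on the module $A_D$.

\end{document}
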